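# A short proof of the adaptive rate of the RevDir CDRodeo estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Lacour and Rivoirard showed that a greedy bandwidth selector, RevDir CDRodeo, estimates an $s$-Hölder conditional density with $r$ relevant variables at the pointwise rate $((\log n)^a/n)^{s/(2s+r)}$, without knowing $s$ or $r$. We give a short self-contained proof, for the same algorithm and under the same assumptions. It rests on an invariant: with high probability, when $r\ge1$, every threshold met during the run is, after rescaling, at most a constant times the target rate. This one bound controls both the stochastic error and the bias, so no comparison with an optimal bandwidth is needed.

**Keywords:** *Conditional density, Rodeo, Bandwidth selection, Adaptive estimation, Sparsity.*

## 1 Introduction

### 1.1 Motivations

Let $W_i=(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of a random vector $(X,Y)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$, and put $d=d_1+d_2$. Suppose that $X$ has a density $\mathrm f_X$ and that $Y$ has density $f(x,\cdot)$ given $X=x$. The quantity to be estimated is $f(w)$, for a fixed $w=(x,y)$.

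Smoothness-adaptive kernel estimators of $f(w)$ were built by Bertin et al. (2016). Hall et al. (2004) and Efromovich (2010) showed how to benefit from irrelevant covariates. These methods become expensive as $d$ grows. The Rodeo of Lafferty and Wasserman (2008) instead follows a single path of bandwidths, steered by tests on the derivatives of the estimator. It was carried over to densities by Liu et al. (2007), and to conditional densities of known smoothness by Nguyen (2018).

Nguyen, Lacour and Rivoirard (2021), hereafter NLR, introduced the variant RevDir CDRodeo, in which each bandwidth component may go up or down. Their main result, Theorem 1, says that it adapts to smoothness and sparsity together. We know of no proof other than theirs. Our numbering and comparisons refer to the arXiv version of their paper.

### 1.2 Objectives, methodology and contributions

Our purpose is to simplify the proof of that theorem. NLR compare the time at which each component stops with the time at which it would reach a minimax bandwidth. For the bias, this leads to three cases, subcases for the two phases of the algorithm, an ordering of the stopping times and three families of auxiliary bandwidths. The stochastic error needs two more cases. The level of the minimax bandwidth is optimized at the end.

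We replace this comparison by two observations.

1. **The thresholds stay below the rate.** The rescaled threshold $\Lambda(h)=h_j\lambda_{hj}$ does not depend on $j$. Whenever the algorithm shrinks $h_j$, we have both $\Lambda(h)\lesssim h_j^s$ and $\Lambda(h)^2\lesssim(\log n)^a/(nh_j^r)$. Eliminating $h_j$ bounds $\Lambda(h)$ by the target rate. No other move increases $\Lambda$.

2. **The bias is bounded by a sum of thresholds.** We join $0$ to the output $\hat h$ by the path $t\mapsto(\min(\hat h_k,t))_k$. While its $j$th coordinate moves, this path lies below the last bandwidth at which $j$ passed its test, in whichever phase that happened.

What remains is one Taylor expansion and one application of Bernstein's inequality, both given in the Appendix.

Several ingredients come from earlier work. Integrating derivatives along a bandwidth path is the idea behind the Rodeo, and NLR combine it with their monotonicity assumption along a different path. They also use the bound $\Lambda(h)\lesssim h_j^s$, at the penultimate iteration, to control the stochastic error. Our treatment of the estimator of $\mathrm f_X$ follows Nguyen (2018) and NLR. What is new is the bound on all the thresholds of the run, and its use for the bias through the path above.

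The argument gives slightly more than the original statement. The restriction $s>1$ is not needed, and the leading constant depends neither on the upper bound of $f$ nor on the lower bound of $\mathrm f_X$.

### 1.3 Plan of the paper and notation

Section 2 recalls the estimator and Section 3 states the theorem. Section 4 proves it, using two lemmas established in Section 5.

We write $j:k$ for $\{j,\dots,k\}$ and $\|\cdot\|_q$ for the $\mathbb L_q$ norm. For $h,h'\in(0,\infty)^d$, $z\in\mathbb R^d$ and $t>0$:

- $h\cdot z$ and $z/h$ are taken coordinatewise, and $V_h=\prod_k h_k$;
- $h\preceq h'$ means that $h_k\le h'_k$ for every $k$;
- $h\wedge t$ is the vector $(\min(h_k,t))_{k\in1:d}$;
- $G_h(z)=V_h^{-1}G(z/h)$ for any $G:\mathbb R^d\to\mathbb R$.

## 2 Estimation procedure

### 2.1 Kernel rule

Let $K:\mathbb R\to\mathbb R$ be a compactly supported $C^1$ kernel of integer order $p\ge1$, that is, $\int K=1$ and $\int t^iK(t)\,dt=0$ for $i\in1:(p-1)$. Put $\mathrm K(z)=\prod_kK(z_k)$ and $J(t)=K(t)+tK'(t)$.

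Let $\tilde{\mathrm f}_X$ be an estimator of $\mathrm f_X$, which may depend on the sample. For $h\in(0,1]^d$, the estimator of Bertin et al. (2016) and its derivatives are
$$
\hat f_h(w)=\frac1n\sum_{i=1}^n\frac{\mathrm K_h(w-W_i)}{\tilde{\mathrm f}_X(X_i)},
\qquad
Z_{hj}=\frac{\partial}{\partial h_j}\hat f_h(w).
$$
Terms with a zero numerator count as zero. Density estimation is the case $d_1=0$, $\mathrm f_X=\tilde{\mathrm f}_X=1$.

### 2.2 Selection of the bandwidth

The inputs are $a>1$, $\beta\in(0,1)$ and $h_0\in(0,1]$. Set
$$
\varepsilon=\frac{(\log n)^a}{n},\qquad C_\lambda=4\|J\|_2\|K\|_2^{d-1},\qquad \Lambda(h)=C_\lambda\sqrt{\frac{\varepsilon}{V_h}} .
$$
The threshold of NLR is $\lambda_{hj}=\Lambda(h)/h_j$. We say that component $j$ **passes** the test at $h$ if $h_j|Z_{hj}|\le\Lambda(h)$, and that it **fails** otherwise. Here is their Algorithm 2, without its iteration counters.

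> **RevDir CDRodeo.**
>
> 1. *Initialization.* Set $h=(h_0,\dots,h_0)$ and test every component at $h$. Those that pass form the set $\mathcal A^+$, and the others form $\mathcal A^-$.
> 2. *Reverse Step.* While $\mathcal A^+\ne\emptyset$ and $\max_kh_k\le\beta$, do the following round. Let $H_k=h_k/\beta$ for $k\in\mathcal A^+$ and $H_k=h_k$ otherwise. Test the components of $\mathcal A^+$ at $H$ and remove those that fail. Set $h_k\leftarrow H_k$ for those that remain.
> 3. *Direct Step.* While $\mathcal A^-\neq\emptyset$ and $V_h\ge\varepsilon\log n$, do the following round. Test the components of $\mathcal A^-$ at $h$ and remove those that pass. Set $h_k\leftarrow\beta h_k$ for those that remain.
> 4. *Output.* Return $\hat h=h$ and $\hat f_{\hat h}(w)$.

We count the initialization as a round. The members of $\mathcal A^+$ move together, as do those of $\mathcal A^-$, and a removed component never moves again. This gives three facts, valid for every sample.

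- **(F1)** In the bandwidth tested in a given round, the tested components have a common value. The other components never increase afterwards.
- **(F2)** During the Reverse Step, $h_j=\max_kh_k$ for $j\in\mathcal A^+$. During the Direct Step, $h_j=\min_kh_k$ for $j\in\mathcal A^-$.
- **(F3)** If $H$ is the bandwidth of the last test that $j$ passes, then $\hat h_j=H_j$.

## 3 Theoretical results

### 3.1 Sparsity and smoothness classes

Let $I$ be the smallest closed interval containing $0$ and $\operatorname{supp}K$. Put
$$
\mathcal U=w-I^d,\qquad \mathcal U_1=x-I^{d_1},\qquad F=\sup_{\mathcal U}f .
$$

**Remark 1.** NLR write $\operatorname{supp}K$ in place of $I$. They use the inclusion $w-h\cdot(\operatorname{supp}K)^d\subset\mathcal U$ for $h\in(0,1]^d$, which amounts to $\operatorname{supp}K=I$. Our definition makes this convention explicit.

**Definition 1.** The function $f$ has only $r$ *relevant components* if there is a set $\mathcal R\subset1:d$ of size $r$ such that, on $\mathcal U$, $f(z)$ depends only on $(z_j)_{j\in\mathcal R}$.

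**Definition 2.** Let $s,L>0$, and let $q$ be the largest integer strictly below $s$. We write $f\in\mathcal H_d(s,L)$ if $f$ is $C^q$ on $\mathcal U$ and
$$
|\partial_k^qf(z)-\partial_k^qf(z')|\le L|z_k-z'_k|^{s-q}
$$
for every $k$ and all $z,z'\in\mathcal U$ that differ only in coordinate $k$.

### 3.2 Range of the inputs and assumptions

All the conditions below are those of NLR. The starting value satisfies
$$
C_\lambda^{2/d}\,\varepsilon^{\frac1{d(2p+1)}}\le h_0\le1. \tag{3.1}
$$

**Assumption $\mathcal L_X$.** $\delta:=\inf_{\mathcal U_1}\mathrm f_X>0$.

**Assumption $\mathcal E\mathrm f_X$.** We have (i) $\inf_{\mathcal U_1}\tilde{\mathrm f}_X>n^{-1/2}$, and (ii)
$$
\mathbb P\Big(\sup_{\mathcal U_1}|\mathrm f_X-\tilde{\mathrm f}_X|>M_X\sqrt\varepsilon\Big)\le e^{-(\log n)^{(1+a)/2}},
\qquad
M_X=\frac{\delta\|J\|_2\|K\|_2^{d-1}}{4F\|J\|_1\|K\|_1^{d-1}} .
$$

**Assumption $\mathcal C$.** Let $\bar Z_{hj}$ be $Z_{hj}$ computed with $\mathrm f_X$ in place of $\tilde{\mathrm f}_X$. For $j\in\mathcal R$ and $h\preceq h'$ in $[1/n,1]^d$,
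$$
|\mathbb E\bar Z_{hj}|\le|\mathbb E\bar Z_{h'j}| .
$$

### 3.3 Main result

**Theorem 1** (NLR, for $s>1$). *Let $r\in0:d$, $0<s\le p$ and $L>0$. Suppose that $f\in\mathcal H_d(s,L)$ has only $r$ relevant components, and that (3.1) and Assumptions $\mathcal L_X$, $\mathcal E\mathrm f_X$ and $\mathcal C$ hold. Then, for every $l\ge1$ and all $n\ge n_0$,*
$$
\mathbb E\Big[\big|\hat f_{\hat h}(w)-f(w)\big|^l\Big]^{1/l}\le C\left(\frac{(\log n)^a}{n}\right)^{\frac s{2s+r}} .
$$
*The constant $C$ depends only on $d,r,K,\beta,L,s$. The integer $n_0$ depends only on these and on $p,a,l,\delta,F$.*

## 4 Proofs

### 4.1 Notations

Throughout, $n$ is large. In particular $1/n\le\varepsilon\le1$. The target rate is $\rho=\varepsilon^{s/(2s+r)}$.

Let $G^0=\mathrm K$ and, for $j\in1:d$, let $G^j(z)=-J(z_j)\prod_{k\ne j}K(z_k)$. Then $h_j\,\partial\mathrm K_h/\partial h_j=G^j_h$. The function
$$
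m(h)=\int_{\mathcal U}\mathrm K_h(w-u)f(u)\,du
$$
is $C^1$ on $(0,\infty)^d$, by differentiation under the integral. For $h\in(0,1]^d$, we have $\partial_jm(h)=\mathbb E\bar Z_{hj}$ and
$$
m(h)=\int G^0(z)f(w-h\cdot z)\,dz,\qquad h_j\partial_jm(h)=\int G^j(z)f(w-h\cdot z)\,dz. \tag{4.1}
$$
In particular $m(h)\to f(w)$ as $h\to0$. Lemma 1 in the Appendix gives a constant $A$ such that, on $(0,1]^d$,
$$
\partial_jm(h)=0\quad(j\notin\mathcal R),\qquad |\partial_jm(h)|\le Ah_j^{s-1}\quad(j\in\mathcal R). \tag{4.2}
$$

Call a bandwidth *visited* if the algorithm runs a test at it or returns it. By the loop conditions and (3.1), a visited $h$ satisfies $\max_kh_k\le1$ and $V_h\ge\min(h_0^d,\beta^d\varepsilon\log n)\ge\varepsilon$. It therefore belongs to the deterministic grid
$$
\mathcal G=\{h\in(h_0\beta^{\mathbb Z})^d:\ \max_kh_k\le1,\ V_h\ge\varepsilon\}\subset[1/n,1]^d .
$$

Put $C_K=1+\|K\|_1/\|J\|_1$. Let $\Omega$ be the event that, for all $h\in\mathcal G$ and $j\in1:d$,
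$$
|\hat f_h(w)-m(h)|\le C_K\Lambda(h),\qquad h_j|Z_{hj}-\partial_jm(h)|\le\tfrac12\Lambda(h). \tag{4.3}
$$
By Lemma 2 in the Appendix, $\mathbb P(\Omega^c)$ decays faster than any power of $n$. On $\Omega$, for every test of the run,
$$
j\text{ fails at }h\ \Longrightarrow\ \Lambda(h)<2h_j|\partial_jm(h)|, \tag{4.4}
$$
$$
j\text{ passes at }h\ \Longrightarrow\ h_j|\partial_jm(h)|\le\tfrac32\Lambda(h). \tag{4.5}
$$

### 4.2 Main steps of the proof

The two propositions below are the two observations of Section 1.2. Put
$$
M_0=\beta^{-d/2}\max(1,C_\lambda,2A),\qquad M=\beta^{-d/2}M_0 .
$$

**Proposition 1.** *On $\Omega$, we have $\Lambda(\hat h)\le M\rho$. If $r\ge1$, then $\Lambda(h)\le M\rho$ for every visited $h$.*

**Proposition 2.** *On $\Omega$, we have $|m(\hat h)-f(w)|\le r\big(\tfrac As+\tfrac32M\big)\rho$.*

### 4.3 Proof of Theorem 1

On $\Omega$, (4.3) and the two propositions give
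$$
|\hat f_{\hat h}(w)-f(w)|\le C_K\Lambda(\hat h)+|m(\hat h)-f(w)|\le C'\rho,
\qquad C'=C_KM+r\big(\tfrac As+\tfrac32M\big).
$$
On $\Omega^c$ we still have $V_{\hat h}\ge1/n$, so Assumption $\mathcal E\mathrm f_X$(i) gives $|\hat f_{\hat h}(w)|\le\|K\|_\infty^dn^{3/2}$. Hence
$$
\mathbb E\big[|\hat f_{\hat h}(w)-f(w)|^l\big]^{1/l}\le C'\rho+\big(\|K\|_\infty^dn^{3/2}+F\big)\,\mathbb P(\Omega^c)^{1/l}.
$$
For large $n$, the last term is at most $n^{-1/2}\le\rho$. The theorem follows with $C=C'+1$. ∎

### 4.4 Proof of Proposition 1

By (4.2) and (4.4), a component $k\notin\mathcal R$ never fails. It enters $\mathcal A^+$ and stays there, so by (F2) the Reverse Step can only end with $h_k>\beta$. Thus all irrelevant components exceed $\beta$ during the Direct Step and in $\hat h$. If $r=0$, this gives $\Lambda(\hat h)\le C_\lambda\beta^{-d/2}\sqrt\varepsilon\le M\rho$.

Let $r\ge1$. If $h\succeq(h_0,\dots,h_0)$, then (3.1) and $s\le p$ give
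$$
\Lambda(h)\le C_\lambda\sqrt{\varepsilon/h_0^d}\le\varepsilon^{p/(2p+1)}\le\rho .
$$

Any other visited bandwidth $h'$ was produced by a round of the Direct Step, run at some $h$ where some component $j$ failed. By (F2), $h_j$ is the smallest coordinate of $h$. Since the irrelevant coordinates exceed $\beta$, we get $V_h\ge\beta^dh_j^r$. This yields the first bound below, and (4.4) with (4.2) yields the second:
$$
\Lambda(h)\le M_0\sqrt\varepsilon\,h_j^{-r/2},\qquad \Lambda(h)\le M_0h_j^s .
$$
Raise them to the powers $2s$ and $r$, and multiply. The powers of $h_j$ cancel:
$$
\Lambda(h)^{2s+r}\le M_0^{2s+r}\varepsilon^s,\qquad\text{that is,}\qquad\Lambda(h)\le M_0\rho .
$$
Finally $V_{h'}\ge\beta^dV_h$, so $\Lambda(h')\le\beta^{-d/2}\Lambda(h)\le M\rho$. ∎

### 4.5 Proof of Proposition 2

The map $t\mapsto m(\hat h\wedge t)$ is continuous and piecewise $C^1$ on $(0,1]$. It tends to $f(w)$ at $0$ and equals $m(\hat h)$ at $1$. By the chain rule and (4.2),
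$$
m(\hat h)-f(w)=\sum_{j\in\mathcal R}\int_0^{\hat h_j}(\partial_jm)(\hat h\wedge t)\,dt. \tag{4.6}
$$
If $r=0$, the sum is empty and we are done. Otherwise fix $j\in\mathcal R$.

Proposition 1 gives $V_{\hat h}\ge C_\lambda^2\varepsilon/(M\rho)^2\ge\varepsilon\log n$ for large $n$. So the Direct Step ended because $\mathcal A^-$ was empty, and every component has passed at least one test.

Let $H$ be the bandwidth of the last test that $j$ passed. By (F1) and (F3), each component $k$ satisfies $H_k=H_j=\hat h_j$ if it was tested in that round, and $H_k\ge\hat h_k$ if it was not. Therefore
$$
\hat h\wedge t\preceq H\qquad\text{for all }t\le\hat h_j .
$$
For $1/n\le t\le\hat h_j$, both vectors lie in $[1/n,1]^d$. Assumption $\mathcal C$, (4.5) and Proposition 1 then give
$$
|(\partial_jm)(\hat h\wedge t)|\le|\partial_jm(H)|\le\frac{3\Lambda(H)}{2H_j}\le\frac{3M\rho}{2\hat h_j}.
$$
For $t<1/n$ we use the bound $At^{s-1}$ from (4.2). Altogether,
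$$
\int_0^{\hat h_j}|(\partial_jm)(\hat h\wedge t)|\,dt\le\frac As\,n^{-s}+\frac32M\rho .
$$
Since $2s+r\ge1$, we have $n^{-s}\le\varepsilon^s\le\rho$. Summing over $j\in\mathcal R$ in (4.6) completes the proof. ∎

## 5 Appendix

### 5.1 Lemmas

Neither lemma involves the selection rule or Assumption $\mathcal C$.

**Lemma 1.** *If $f\in\mathcal H_d(s,L)$ has relevant set $\mathcal R$ and $0<s\le p$, then (4.2) holds with $A=L\|K\|_1^{d-1}\int|t|^s|J(t)|\,dt$.*

**Lemma 2.** *Under Assumptions $\mathcal L_X$ and $\mathcal E\mathrm f_X$, we have $\mathbb P(\Omega^c)=o(n^{-\kappa})$ for every $\kappa>0$.*

We use Bernstein's inequality in the following form (see Boucheron et al., 2013, Chapter 2). If $\xi_1,\dots,\xi_n$ are i.i.d. with $|\xi_1|\le b$ and $\mathbb E\xi_1^2\le v$, then for $t>0$,
$$
\mathbb P\Big(\Big|\frac1n\sum_{i=1}^n\xi_i-\mathbb E\xi_1\Big|>t\Big)\le2\exp\Big(-\frac{nt^2}{2v+2bt}\Big). \tag{5.1}
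$$

### 5.2 Proof of Lemma 1

Since $J$ is the derivative of $tK(t)$, integration by parts gives
$$
\int t^iJ(t)\,dt=-i\int t^iK(t)\,dt=0\qquad\text{for }i\in0:(p-1).
$$
Fix $z_k\in I$ for $k\neq j$. For $u\in I$, let $\varphi(u)$ be the value of $f$ at the point whose $j$th coordinate is $w_j-u$ and whose other coordinates are $w_k-h_kz_k$. Let $P$ be the Taylor polynomial of $\varphi$ at $0$ of degree $q\le p-1$. Taylor's formula and Definition 2 give $|\varphi(u)-P(u)|\le L|u|^s$. Thus
$$
\Big|\int J(t)\varphi(h_jt)\,dt\Big|=\Big|\int J(t)(\varphi-P)(h_jt)\,dt\Big|\le Lh_j^s\int|t|^s|J(t)|\,dt .
$$
If $j\notin\mathcal R$, then $\varphi$ is constant and the left side is zero. Integrating against $\prod_{k\ne j}K(z_k)$ in (4.1) proves both claims. ∎

### 5.3 Proof of Lemma 2

Let $h\in\mathcal G$, and let $G$ be one of the functions $G^j$ or $|G^j|$, $j\in0:d$. Put
$$
\xi_i=\frac{G_h(w-W_i)}{\mathrm f_X(X_i)},\qquad S_h(G)=\frac1n\sum_{i=1}^n\xi_i .
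$$
The variable $\xi_i$ vanishes unless $W_i\in\mathcal U$, so
$$
\mathbb E\xi_i=\int G(z)f(w-h\cdot z)\,dz,\qquad|\xi_i|\le\frac{\|G\|_\infty}{\delta V_h},\qquad\mathbb E\xi_i^2\le\frac{F\|G\|_2^2}{\delta V_h}.
$$
Apply (5.1) with $t=\Lambda(h)/8$. Here $t\le C_\lambda/8$ and $nt^2=C_\lambda^2(\log n)^a/(64V_h)$. Therefore
$$
|S_h(G)-\mathbb ES_h(G)|\le\Lambda(h)/8 \tag{5.2}
$$
except with probability at most $2e^{-c(\log n)^a}$, where $c>0$ depends only on $d,K,\delta,F$.

There are $O((\log n)^d)$ pairs $(h,G)$, and $a>1$. By a union bound and Assumption $\mathcal E\mathrm f_X$(ii), outside an event of probability $o(n^{-\kappa})$, all the inequalities (5.2) hold and $\sup_{\mathcal U_1}|\mathrm f_X-\tilde{\mathrm f}_X|\le M_X\sqrt\varepsilon$. It remains to deduce (4.3) from these bounds.

For large $n$ we have $M_X\sqrt\varepsilon\le\delta/2$. Then, on $\mathcal U_1$,
$$
|\mathrm f_X/\tilde{\mathrm f}_X-1|\le\eta:=2M_X\sqrt\varepsilon/\delta\le1 .
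$$
Define $\tilde S_h$ like $S_h$, with $\tilde{\mathrm f}_X$ in place of $\mathrm f_X$. Using (5.2) for $G^j$ and $|G^j|$, we get
$$
|\tilde S_h(G^j)-\mathbb ES_h(G^j)|\le\frac{\Lambda(h)}8+\eta\,S_h(|G^j|)\le\frac{\Lambda(h)}4+\eta F\|G^j\|_1 .
$$

For $j\ge1$, the left side is $h_j|Z_{hj}-\partial_jm(h)|$, by (4.1). The definition of $M_X$ gives $\eta F\|G^j\|_1=C_\lambda\sqrt\varepsilon/8\le\Lambda(h)/8$, so the right side is at most $\Lambda(h)/2$.

For $j=0$, the left side is $|\hat f_h(w)-m(h)|$. Since $\|G^0\|_1=\|G^1\|_1\|K\|_1/\|J\|_1$, the right side is at most $C_K\Lambda(h)$. This proves (4.3). ∎
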